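\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\left\langle #1\right\rangle}

\title{A short proof that generic trees\\ have spectral dimension $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} We give a short proof of the theorem of Durhuus, Jonsson and
Wheater that generic ensembles of infinite trees have spectral dimension
$d_s=4/3$. The proof consists of taking averages in the recursion for the first
return generating function. It needs no estimate of volumes, heights or
resistances, and it gives bounds with explicit constants for every critical
offspring distribution of finite variance. The same method shows that the mass
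is of exact order $x^{1/3}$, without logarithmic corrections.

\section{Introduction}

Random trees are among the simplest geometries on which diffusion is anomalous.
They occur as critical percolation clusters in the mean field regime and as the
branched polymer phase of discretized quantum gravity. Let $p(t)$ be the
ensemble average of the probability that a simple random walk started at the
root is at the root at time $t$. The {\it spectral dimension} $d_s$ describes
the decay $p(2n)\sim n^{-d_s/2}$. Following \cite{DJW}, we define it through
the generating function
\begin{equation}\label{defQ}
Q(x)=\sum_{n=0}^\infty p(2n)(1-x)^n,\qquad 0<x\le1,
\end{equation}
by setting $d_s=2-2\alpha$ when $Q(x)=x^{-\alpha+o(1)}$ as $x\to0$.

The value $4/3$ goes back to the conjecture of Alexander and Orbach \cite{AO},
and Kesten \cite{Kesten} proved that the walk on a critical branching process
conditioned to survive is subdiffusive. For random trees $d_s=4/3$ was derived
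in the physics literature in \cite{JW,DD}. Barlow and Kumagai \cite{BK} proved
heat kernel bounds with this exponent for binomial offspring distributions.
Durhuus, Jonsson and Wheater \cite{DJW} treated all generic ensembles, Fujii and
Kumagai \cite{FK} all offspring distributions of finite variance, and Croydon
and Kumagai \cite{CK} those attracted to a stable law. A simplified almost sure
version, built on the lemmas of \cite{DJW}, is due to Stef\'ansson and Zohren
\cite{SZ}.

These proofs pass through the geometry of the tree. They show that a ball of
radius $R$ has volume of order $R^2$, control the branches which reach height
$R$, and convert this information into estimates on the walk. The purpose of
this article is to prove the main theorem of \cite{DJW}, in the strong form
obtained there, without any of these steps.

\begin{theorem}\label{main}
Every generic ensemble of infinite trees has $d_s=4/3$. More precisely, there
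are constants $\underline c,\overline c>0$ such that
\begin{equation}\label{bounds}
\underline c\,x^{-1/3}\le Q(x)\le\overline c\,x^{-1/3}\qquad\text{for all }0<x\le1.
\end{equation}
\end{theorem}

The proof involves a single auxiliary number $a=a(x)$, the average over finite
Galton-Watson trees of one minus the first return generating function. In terms
of the offspring probabilities $p_n$ and their generating function $f$ we show
that
\[
a\le 2p_0^{-1/3}x^{2/3},\qquad
Q(x)\ge\frac1{\sqrt{x+f''(1)a}},\qquad
Q(x)\le1+\frac{a}{p_0x}.
\]
Each inequality takes a few lines. The third, which comes from an exact identity
between the finite and the infinite tree, is the main new point. Because of it,
one upper bound on $a$ gives both halves of (\ref{bounds}).

The recursion from which we start is well known \cite{DD,DJW}. Destri and
Donetti \cite{DD} studied it as an equation for probability distributions, by
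expanding all moments in powers of the bare mass. Closest in method is the work
of Hu \cite{Hu}, following Hu and Shi \cite{HS}, on randomly biased walks on
supercritical trees. There the same recursion appears with random weights, and
its mean is taken to get a quadratic identity, as we do at the start of
Lemma~\ref{lem:a}. The use of Jensen's inequality to bound $Q$ from below is
taken from \cite{DJW}, and the size-biasing formula (\ref{sb}) is standard, see
e.g.\ \cite{LPP}.

Section 2 defines the ensembles. In Section 3 we derive the recursion and
estimate $a$, and Section 4 completes the proof of Theorem~\ref{main}. Section
5, on which the main proof does not depend, treats the mass exponent. Section 6
contains some comments on the scope of the method.

\section{Generic ensembles}

We consider locally finite planar trees with a root $r$ of order one, and write
$\sigma_v$ for the order of a vertex $v$. Let $w_n\ge0$, $n\ge1$, be branching
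weights with $w_1>0$ and $w_n>0$ for some $n\ge3$. Let $\nu_N$ be the probability
measure on trees with $N$ links which is proportional to
$\prod_{v\ne r}w_{\sigma_v}$. The weights are {\it generic} if the series
$g(z)=\sum_{n\ge1}w_nz^{n-1}$ satisfies $Z_0g'(Z_0)=g(Z_0)$ at some point
$Z_0>0$ strictly inside its disc of convergence. In that case put
\[
p_n=\frac{w_{n+1}Z_0^n}{g(Z_0)},\qquad f(z)=\sum_{n=0}^\infty p_nz^n .
\]
Then
\begin{equation}\label{ass}
f(1)=f'(1)=1,\qquad p_0>0,\qquad f''(1)<\infty,
\end{equation}
and we use no other property of the $p_n$. They define two measures on trees.
\begin{itemize}
\item Under the Galton-Watson measure $\mu$, each vertex other than the root
independently has $n$ children with probability $p_n$.
\item Under $\nu$ there is an infinite {\it spine} $r=s_0,s_1,s_2,\dots$. Each
$s_k$ with $k\ge1$ independently has $n$ children with probability $np_n$, and a
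uniformly chosen one of them is $s_{k+1}$. Each of the other $n-1$ children,
with its descendants and its link to $s_k$, forms a {\it branch} rooted at
$s_k$. The branches are independent and have distribution $\mu$.
\end{itemize}

The {\it generic ensemble of infinite trees} is by definition the limit of
$\nu_N$. It is a classical fact that this limit is $\nu$: for each $R$, the
distribution of the ball of radius $R$ around $r$ under $\nu_N$ converges to its
distribution under $\nu$, as $N\to\infty$ through the values for which $\nu_N$
is defined. See \cite[Theorem 7.1]{Janson}, where the root link is omitted; the
result goes back to \cite{Kennedy,AP}. It serves only to identify the model, and
from now on we work with $\nu$. Expectations are denoted by $\av{\cdot}$.

\section{First returns and Galton-Watson trees}

Fix $0<x\le1$ and give a walk of $t$ steps a weight equal to its probability
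times $(1-x)^{t/2}$. For a tree $\tau$, finite or infinite, let $Q_\tau$ be the
total weight of the walks from $r$ to $r$, including the trivial one. Thus
$Q(x)$ is the $\nu$-average of $Q_\tau$. Let $P_\tau$ be the total weight of the
walks which end at their first return to $r$, and define
\[
\eta_\tau=1-P_\tau,\qquad F(s)=\frac{x+s}{1+s}=1-\frac{1-x}{1+s}\quad(s\ge0).
\]
The function $F$ is concave and takes values in $[x,1]$.

\begin{lemma}\label{lem:rec}
Let $v$ be the neighbour of $r$ in $\tau$, and let $T_1,\dots,T_n$ be the
subtrees rooted at $v$ which correspond to its $n\ge0$ children. Then
\[
\eta_\tau=F(\eta_{T_1}+\dots+\eta_{T_n})\in[x,1],\qquad Q_\tau=1/\eta_\tau .
\]
\end{lemma}

\begin{proof}
A first return consists of the step to $v$, any number of excursions from $v$
into the $T_i$, and the step back to $r$. Since $0\le P_{T_i}\le1$, this gives
\[
P_\tau=\frac{1-x}{n+1}\sum_{j=0}^\infty
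\Big(\frac{P_{T_1}+\dots+P_{T_n}}{n+1}\Big)^j
=\frac{1-x}{1+\eta_{T_1}+\dots+\eta_{T_n}} .
\]
Splitting a walk at its visits to $r$ gives $Q_\tau=\sum_{j\ge0}P_\tau^j$.
\end{proof}

Let $X$ denote the random variable $\eta_\tau$ under $\mu$, and put $a=\av X$.
By Lemma~\ref{lem:rec},
\begin{equation}\label{recX}
X=F(S),\qquad S=X_1+\dots+X_M,
\end{equation}
where the $X_i$ are independent copies of $X$, and $M$ is independent of them
and equals $n$ with probability $p_n$. In particular $\av S=a$.

\begin{lemma}\label{lem:a}
We have $\av{X^2}\le2x$ and $a\le2p_0^{-1/3}x^{2/3}$.
\end{lemma}

\begin{proof}
Averaging $X+XS=x+S$ gives $\av{XS}=x$. Since $X\le x+S$, it follows that
$\av{X^2}\le xa+x\le2x$.

For $t>0$ let $\phi=1-\av{e^{-tX}}$. Using $X\le x+S$ again,
\[
1-\phi\ge e^{-tx}\av{e^{-tS}}=e^{-tx}f(1-\phi)\ge f(1-\phi)-tx .
\]
For $n\ge1$ we have $(1-\phi)^n\ge(1-\phi)(1-(n-1)\phi)$. Summing against $p_n$
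and using $\sum_{n\ge1}(n-1)p_n=p_0$ we get
\[
f(1-\phi)\ge p_0+(1-\phi)(1-p_0-p_0\phi)=1-\phi+p_0\phi^2 .
\]
Hence $p_0\phi^2\le tx$. On the other hand, $1-e^{-u}\ge u-u^2/2$ gives
$\phi\ge ta-t^2x$. Therefore $a\le tx+\sqrt{x/(p_0t)}$, and we choose
$t=(p_0x)^{-1/3}$.
\end{proof}

\section{Proof of Theorem 1}

Let $W$ denote the random variable $\eta_\tau$ under $\nu$, so that
$Q(x)=\av{1/W}$. One of the subtrees at $s_1$ has distribution $\nu$ and the
others are branches. Hence, by Lemma~\ref{lem:rec},
\begin{equation}\label{recW}
W=F(U),\qquad U=W'+Y,
\end{equation}
where $W'$ is a copy of $W$ independent of $Y$, and $Y$ is, with probability
$np_n$, a sum of $n-1$ independent copies of $X$. In particular
$\av Y=f''(1)a$.

\subsection{The lower bound}

\begin{lemma}\label{lem:low}
We have $\av W^2\le x+f''(1)a$.
\end{lemma}

\begin{proof}
Put $b=\av W$ and $y=\av Y$. Since $F$ is concave, (\ref{recW}) gives
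$b\le F(b+y)$, that is, $b+b^2+by\le x+b+y$. Thus $b^2\le x+y$.
\end{proof}

By Jensen's inequality $Q(x)\ge1/\av W$. Lemmas \ref{lem:a} and \ref{lem:low}
therefore give the lower bound in (\ref{bounds}), with
$\underline c=(1+2f''(1)p_0^{-1/3})^{-1/2}$.

\subsection{The upper bound}

\begin{lemma}\label{lem:up}
We have $Q(x)\le1+a/(p_0x)$.
\end{lemma}

\begin{proof}
The summands in $S$ are exchangeable, so for any function $\psi\ge0$,
\begin{equation}\label{sb}
\av{S\psi(S)}=\sum_{n\ge1}np_n\av{X_1\psi(X_1+\dots+X_n)}
=\av{X\psi(X+\tilde Y)},
\end{equation}
where $\tilde Y$ is a copy of $Y$ independent of everything else. Now take the
pairs $(S,X)$ and $(U,W)$ to be independent, and apply (\ref{sb}) for fixed $W$
with $\psi(s)=1/(s+W)$. By (\ref{recW}), $\tilde Y+W$ has the distribution of
$U$, and like $U$ it is independent of $X$. Hence
\begin{equation}\label{key}
\Av{\frac S{S+W}}=\Av{\frac X{X+U}} .
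\end{equation}
On inserting $W=F(U)$ and $X=F(S)$ the two fractions acquire the same
denominator $D=x+S+U+SU$, with numerators $S+SU$ and $x+S$. So (\ref{key}) says
that
\[
x\Av{\frac1D}=\Av{\frac{SU}D} .
\]
The right hand side is at most $\av S=a$, because $D\ge U$. On the left hand
side we keep only the event $S=0$, which has probability $p_0$ and is
independent of $U$. This gives $p_0x\av{(x+U)^{-1}}\le a$. The lemma follows,
since $1/W=(1+U)/(x+U)\le1+(x+U)^{-1}$.
\end{proof}

Lemmas \ref{lem:a} and \ref{lem:up} give the upper bound in (\ref{bounds}), with
$\overline c=3p_0^{-4/3}$. Theorem~\ref{main} is proved. \hfill$\square$

\begin{remark}
By a standard argument, (\ref{bounds}) implies that $p(2n)$ itself is of order
$n^{-2/3}$. On each tree the return probabilities are the moments of a spectral
measure on $[-1,1]$, so $p(2n)$ is non-increasing. Hence
$np(2n)\le2Q(1/(2n))$, and $p(2n)\le Cn^{-2/3}$. Splitting the sum (\ref{defQ})
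at $n$ now gives $\underline c\,x^{-1/3}\le C'n^{1/3}+p(2n)/x$. Taking
$x=\epsilon/n$ with a small fixed $\epsilon$ yields $p(2n)\ge cn^{-2/3}$.
\end{remark}

\begin{remark}
The root may also be given order $k$ by attaching $k-1$ further independent
branches to it, as in \cite{DJW}. Then $Q_\tau=k/(W+X_1+\dots+X_{k-1})$. Its
average lies between $k/(\av W+(k-1)a)$ and $kQ(x)$, and so is again of order
$x^{-1/3}$. Averaging these bounds covers a random $k$ of finite mean.
\end{remark}

\section{The mass exponent}

Let $0<x<1$. The {\it two-point function} $Q(x;n)$ is the $\nu$-average of the
total weight $Q_\tau(x;n)$ of the walks from $r$ to $s_n$, and the {\it mass} is
\[
m(x)=-\lim_{n\to\infty}\frac1n\log Q(x;n).
\]
It is shown in \cite{DJW} that $m(x)$ is of order $x^{1/3}$ up to powers of
$|\log x|$. For binomial offspring the same scale appears, without logarithms,
in the off-diagonal heat kernel bounds of \cite{BK}. We show here that the
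logarithms are absent for all generic ensembles.

Let $\tau_k$ be the tree rooted at $s_k$ which consists of the link
$(s_k,s_{k+1})$ and the descendants of $s_{k+1}$. Put $W_k=\eta_{\tau_k}$, let
$Y_k$ be the sum of $\eta_T$ over the branches $T$ at $s_k$, and set
$U_k=W_k+Y_k$. Then $W_{k-1}=F(U_k)$, and $\tau_k$ has distribution $\nu$ and is
independent of $Y_1,\dots,Y_k$. Define
\[
H_n=\prod_{k=1}^n\frac1{1+U_k},\qquad h_n=\av{H_n}.
\]

\begin{lemma}\label{lem:mass}
The mass exists, and
$m(x)=-\frac12\log(1-x)-\lim_{n\to\infty}\frac1n\log h_n$.
\end{lemma}

\begin{proof}
Put $z=\sqrt{1-x}$. The walks from $s_k$ which end at their first visit to
$s_{k-1}$ have total weight $P_{\tau_{k-1}}/z=z/(1+U_k)$. Reverse a walk from
$r$ to $s_n$, which divides its weight by $\sigma_{s_n}$, and split it at its
first visits to $s_{n-1},\dots,s_0$. This gives
$Q_\tau(x;n)=\sigma_{s_n}z^nH_nQ_\tau$. By Lemma~\ref{lem:rec} we have
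$1\le Q_\tau\le1/x$ and $1\le\sigma_{s_n}\le(1+U_n)/x$, so
\[
z^nh_n\le Q(x;n)\le x^{-2}z^nh_{n-1}.
\]

It remains to see that $\frac1n\log h_n$ converges. We can write
$1/H_n=\alpha_n+\beta_nW_n$, where $\alpha_n,\beta_n\ge0$ depend only on
$Y_1,\dots,Y_n$. This follows by induction from $H_0=1$ and
\[
(1+U_n)(\alpha_{n-1}+\beta_{n-1}W_{n-1})
=\alpha_{n-1}(1+U_n)+\beta_{n-1}(x+U_n).
\]
Since $x\le W_n\le1$, we get $xH_n\le(\alpha_n+\beta_n)^{-1}\le H_n$. The ratio
$H_{n+l}/H_n$ is a function of $\tau_n$ with mean $h_l$, and therefore
$h_{n+l}\ge\av{(\alpha_n+\beta_n)^{-1}}h_l\ge xh_nh_l$. Thus the negative
sequence $\log(xh_n)$ is superadditive, and the limit exists.
\end{proof}

\begin{theorem}\label{mass}
There are constants $c_1,c_2>0$ such that
$c_1x^{1/3}\le m(x)\le c_2x^{1/3}$ for all sufficiently small $x$.
\end{theorem}

\begin{proof}
Since $H_n\ge\exp(-\sum_{k\le n}U_k)$, Jensen's inequality gives
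$h_n\ge e^{-n\av U}$. By Lemmas \ref{lem:a} and \ref{lem:low},
$\av U=\av W+f''(1)a=O(x^{1/3})$, and the upper bound follows from
Lemma~\ref{lem:mass}.

For the lower bound put $t=a/(2x)$ and
\[
R_k=\frac{1+tW_k}{(1+U_k)(1+tW_{k-1})}
=\frac{1+tW_k}{1+U_k+t(x+U_k)}
\le\Big(1+\frac{W_k+tY_k}{1+tW_k}\Big)^{-1}.
\]
The product of the $R_k$ telescopes, so that $H_n\le(1+t)R_1\cdots R_n$. If
$tW_k\ge1$ then $R_k\le(1+1/(2t))^{-1}=1-x/(x+a)$. If $tW_k<1$ then
$R_k\le(1+tY_k/2)^{-1}$. There is at least one branch at $s_k$ with probability
$1-p_1\ge p_0$, so $(1+u)^{-1}\le1-u+u^2$ and Lemma~\ref{lem:a} give
\[
\Av{\frac1{1+tY_k/2}}\le1-p_0\Big(\frac{ta}2-\frac{t^2x}2\Big)
=1-\frac{p_0a^2}{8x}.
\]
In both cases the conditional mean of $R_k$ given $\tau_k$ is at most
$1-\delta$, where
\[
\delta=\min\Big\{\frac x{x+a},\,\frac{p_0a^2}{8x}\Big\}.
\]
As $R_{k+1},\dots,R_n$ are functions of $\tau_k$, we may average over
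$Y_1,Y_2,\dots,Y_n$ in turn to obtain $h_n\le(1+t)(1-\delta)^n$. Hence
$m(x)\ge\delta$. Finally, Lemma~\ref{lem:up} and (\ref{bounds}) give
$a\ge p_0x(\underline c\,x^{-1/3}-1)$. Together with Lemma~\ref{lem:a} this
shows that $a$ is of exact order $x^{2/3}$, so $\delta\ge c_1x^{1/3}$ for small
$x$.
\end{proof}

\section{Discussion}

It is asked in \cite{DJW} whether generic trees obey the mean field relation
$Q(x)\sim(1-P(x))^{-1}$, where $P(x)$ is the $\nu$-average of $P_\tau$. They do.
Indeed $1-P(x)=\av W$, and Section 4 shows that
\[
1\le Q(x)\,(1-P(x))\le\overline c/\underline c\qquad\text{for }0<x\le1 .
\]

The variance of the offspring distribution enters the proof of
Theorem~\ref{main} only through Lemma~\ref{lem:low}. The bound
$Q(x)\le3p_0^{-4/3}x^{-1/3}$ therefore holds for every critical offspring
distribution with $p_0>0$, including the nongeneric ones.

The argument is short because it uses the exact recursions (\ref{recX}) and
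(\ref{recW}), and this also limits its scope. It concerns ensemble averages on
trees with independent branches. For estimates on individual trees, and for
graphs with loops, the geometric methods of \cite{BK,CK,SZ} and their
extensions remain the natural tools.

\end{document}
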